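\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Polynomial Approximants vanishing near the origin:\\ a proof by geometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beslikas, Felder, and Pfeffer proved that affine optimal polynomial approximants of stable polynomials on the bidisk can vanish arbitrarily close to the origin. We give a short proof, using stable polynomials for which the zero has an exact formula.
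\end{abstract}

\section{Introduction and Background}

Write $\D$ for the open unit disk and $\T$ for its boundary. The Hardy space $H^2(\D^2)$ is the Hilbert space of power series in $z,w$ in which the monomials $z^jw^k$ form an orthonormal basis. On polynomials, its norm $\|\cdot\|_2$ agrees with the $L^2$ norm for normalized Lebesgue measure on $\T^2$.

For a nonzero polynomial $f$, exactly one $p\in\operatorname{span}\{1,z,w\}$ minimizes $\|pf-1\|_2$. It is called the \emph{affine optimal polynomial approximant} (OPA) to $1/f$, and it is characterized by
\begin{equation}\label{eq:orth}
1-pf\ \perp\ f,\ zf,\ wf.
\end{equation}
Its zero set in $\C^2$ is denoted by $\mathcal Z(p)$. We say that $f$ is \emph{stable} if it has no zeros in $\D^2$, \emph{strongly stable} if it has none in $\overline{\D}^2$, and \emph{symmetric} if $f(z,w)=f(w,z)$.

\subsection*{Earlier Work on the Shanks Conjecture}

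Motivated by filter design, Shanks, Treitel, and Justice \cite{STJ} conjectured that OPAs never vanish in the bidisk. Genin and Kamp \cite{GK} found a counterexample, after which Delsarte, Genin, and Kamp \cite{DGK} restricted the conjecture to strongly stable $f$. This \emph{Weak Shanks Conjecture} was refuted by B\'en\'eteau, Khavinson, and Seco \cite{BKS}, who asked how far into the bidisk the zeros can go. Their example has a diagonal zero with coordinates near $0.977$, and Geronimo and Woerdeman \cite{GW} lowered this to about $0.976$. Nav\'io and Seco \cite{NS} treated Dirichlet-type spaces. They also report a simpler proof, due to Hartz, of the result in \cite{BKS}, and a suggestion of Dayan that the zeros might approach the origin.

Beslikas, Felder, and Pfeffer \cite{BFP} proved that they do. Their examples are symmetric stable polynomials whose OPAs vanish at distance $O(n^{-1/2})$ from the origin, where $n$ is the degree. Their proof rests on asymptotic upper and lower bounds, obtained from a supremum estimate on the torus, a binomial tail estimate, and trigonometric moment integrals. We prove the same theorem, with the same rate, by summing finite geometric series.

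\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{For each $\varepsilon>0$, some stable polynomial $f$ has an affine OPA $p$ with $\dist_{\C^2}((0,0),\mathcal Z(p))<\varepsilon$. One can take $f$ to be symmetric and strongly stable, with real coefficients.}

\section{Approach and Outline of Argument}

Fix a positive integer $N$ and an angle $\theta\in(0,\pi/2)$ with $N\theta\in\pi\Z$. Throughout,
\[
s=z+w,\qquad \lambda=e^{i\theta},\qquad c=\cos\theta.
\]
Our examples are the symmetric polynomials
\begin{equation}\label{eq:f}
f_{N,\theta}(z,w)=\sum_{j,k=0}^{N-1}\cos\bigl((j-k)\theta\bigr)\,z^jw^k.
\end{equation}
With $D(x)=1+x+\dots+x^{N-1}$, this reads
\begin{equation}\label{eq:kernels}
2f_{N,\theta}(z,w)=D(\lambda z)D(\bar\lambda w)+D(\bar\lambda z)D(\lambda w).
\end{equation}
The reason for this choice is that the two terms peak at the points $(\bar\lambda,\lambda)$ and $(\lambda,\bar\lambda)$ of $\T^2$. One expects the OPA to be small where $f_{N,\theta}$ is large, so its zero set should lie near the line $z+w=2c$ through these points. For small $c$, that line passes near the origin.

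Section \ref{sec:opa} recalls the formula for the diagonal zero of the OPA. Section \ref{sec:stable} shows that $f_{N,\theta}$ is stable, Section \ref{sec:exact} evaluates the formula, and Section \ref{sec:main} chooses $N$ and $\theta$.

\section{The Affine OPA}\label{sec:opa}

The following observation is known. It appears in one variable in \cite{BKLSS}, and it is used on the bidisk in \cite{BKS,GW,NS,BFP}.

\begin{lemma}\label{lem:zero}
If $f$ is a symmetric polynomial with $\langle f,sf\rangle\neq0$, then the affine OPA to $1/f$ vanishes at $(\zeta,\zeta)$, where
\begin{equation}\label{eq:zeta}
\zeta=\frac{\|sf\|_2^2}{2\langle f,sf\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
Exchanging $z$ and $w$ preserves $f$ and the norm, so the unique minimizer has the form $p=A+Bs$. The polynomial $sf$ is orthogonal to $1-pf$ by \eqref{eq:orth}, and to $1$ because it has no constant term. Hence $0=\langle pf,sf\rangle=A\langle f,sf\rangle+B\|sf\|_2^2$. Dividing by $\langle f,sf\rangle$ gives $p(\zeta,\zeta)=0$.
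\end{proof}

\section{Stability of $f_{N,\theta}$}\label{sec:stable}

\begin{proposition}\label{prop:stable}
The polynomial $f_{N,\theta}$ has no zeros in $\D^2$.
\end{proposition}

\begin{proof}
Let $(z,w)\in\D^2$. Since $N\theta\in\pi\Z$, the numbers $\lambda^N$ and $\bar\lambda^N$ have a common value $\sigma=\pm1$. Summing the geometric series in \eqref{eq:kernels} gives
\begin{align}
f_{N,\theta}(z,w)
&=\frac{(1-\sigma z^N)(1-\sigma w^N)}{2}
\left(\frac1{(1-\lambda z)(1-\bar\lambda w)}+\frac1{(1-\bar\lambda z)(1-\lambda w)}\right)\notag\\
&=\frac{(1-\sigma z^N)(1-\sigma w^N)(1-cz-cw+zw)}
{(1-\lambda z)(1-\bar\lambda z)(1-\lambda w)(1-\bar\lambda w)}.\label{eq:factor}
\end{align}
The first two factors of the numerator are nonzero. The third equals $(1-cz)-w(c-z)$, which is nonzero because $|w|<1$ and
\[
|1-cz|^2-|c-z|^2=(1-c^2)(1-|z|^2)>0.\qedhere
\]
\end{proof}

The stability of the third factor is a standard fact about disk automorphisms; a variant of this polynomial serves as an example in \cite{KKRS}.

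\section{Exact values of $\langle f,sf\rangle$ and $\|sf\|_2^2$}\label{sec:exact}

\begin{proposition}\label{prop:exact}
For $f=f_{N,\theta}$,
\[
\langle f,sf\rangle=N(N-1)c
\qquad\text{and}\qquad
\|sf\|_2^2=2N+2(N-1)^2c^2.
\]
Consequently, the affine OPA to $1/f$ vanishes at $(\zeta,\zeta)$, where
\begin{equation}\label{eq:exact}
\zeta=\frac{(N-1)c}{N}+\frac1{(N-1)c}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\lambda^{2N}=1$ and $\lambda^2\ne1$, the sum of $\lambda^{\pm2j}$ over $0\le j<N$ is $0$, and the sum over $1\le j<N$ is $-1$. Multiplying coefficients and using $2\cos x\cos y=\cos(x-y)+\cos(x+y)$, we get
\begin{align*}
2\|f\|_2^2&=\sum_{j=0}^{N-1}\sum_{k=0}^{N-1}\bigl(1+\re\lambda^{2j-2k}\bigr)=N^2,\\
2\langle f,zf\rangle&=\sum_{j=1}^{N-1}\sum_{k=0}^{N-1}\bigl(\cos\theta+\re\lambda^{2j-2k-1}\bigr)=N(N-1)c,\\
2\langle zf,wf\rangle&=\sum_{j=1}^{N-1}\sum_{k=1}^{N-1}\bigl(\cos2\theta+\re\lambda^{2j-2k}\bigr)=(N-1)^2(2c^2-1)+1.
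\end{align*}
By symmetry, the second line is $\langle f,sf\rangle$. The first and third lines add up to $\|sf\|_2^2$. Lemma \ref{lem:zero} now gives \eqref{eq:exact}.
\end{proof}

\section{Proof of Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
For each $\varepsilon>0$, some stable polynomial $f$ has an affine OPA $p$ with $\dist_{\C^2}((0,0),\mathcal Z(p))<\varepsilon$. One can take $f$ to be symmetric and strongly stable, with real coefficients.
\end{theorem}

\begin{proof}
For an integer $m\ge2$, take $N=m^2$ and $\theta=\frac\pi2-\frac\pi{2m}$. Then $N\theta=\binom m2\pi$, and $c=\sin\frac{\pi}{2m}$ lies between $\frac1m$ and $\frac{\pi}{2m}$. By Propositions \ref{prop:stable} and \ref{prop:exact}, $f_{N,\theta}$ is stable and its affine OPA vanishes at $(\zeta,\zeta)$, where
\begin{equation}\label{eq:rate}
0<\zeta\le\frac{\pi}{2m}+\frac{m}{m^2-1}<\frac3m.
\end{equation}
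Choosing $m>3\sqrt2/\varepsilon$ proves the first assertion.

For $0<r<1$, the polynomial $f_{N,\theta}(rz,rw)$ is symmetric and strongly stable, with real coefficients. Its quotient \eqref{eq:zeta} tends to $\zeta$ as $r\to1$, so any $r$ close enough to $1$ gives the second assertion.
\end{proof}

Since $f_{N,\theta}$ has degree $n=m^2-1$ in each variable, \eqref{eq:rate} is the rate $O(n^{-1/2})$ of \cite{BFP}.

\section{Concluding Remarks}

Formula \eqref{eq:exact} yields small examples that can be checked by hand. For $N=6$ and $\theta=\pi/3$, the polynomial \eqref{eq:factor} is
\[
(1+z)(1-z^3)(1+w)(1-w^3)\Bigl(1-\frac{z+w}{2}+zw\Bigr),
\]
and its affine OPA vanishes at $(49/60,49/60)$. A slight dilation of it is a counterexample to the Weak Shanks Conjecture. Geometric sums followed by a dilation were used earlier in \cite[Section 3.2]{NS}, for weighted spaces in one variable.

Finally, although the theorem does not need it, the same polynomials determine the best possible rate in the degree $n$, which is $1/n$. The device is to square them, as in the classical passage from Fej\'er's kernel to Jackson's.

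\begin{proposition}
\begin{enumerate}
\item[(a)] For each $N\geq15$ there is a $\theta$ such that the affine OPA to $1/f_{N,\theta}^2$ vanishes at a point $(\zeta,\zeta)$ with $0<\zeta<30/N$.
\item[(b)] If $f$ has degree at most $n$ in each variable and $f(0,0)\neq0$, then every zero of the affine OPA to $1/f$ is at distance at least $1/(\sqrt2\,(n+1))$ from the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consecutive numbers $2\cos(\pi l/N)$, $0\le l\le N$, differ by less than $7/N$. We may therefore choose $\theta$ so that $t=2c$ lies in $(23/N,30/N)$. Put $f=f_{N,\theta}$ and $F=f^2$. On $\T$ we have $|D(x)|\le N$ and $|(1-x)D(x)|\le2$. Since
\[
s-t=(z-\bar\lambda)+(w-\lambda)=(z-\lambda)+(w-\bar\lambda),
\]
it follows from \eqref{eq:kernels} that $|(s-t)f|\le4N$ on $\T^2$. Hence $\|(s-t)F\|_2^2\le16N^2\|f\|_2^2=8N^4$.

On the other hand, $F(\lambda,\bar\lambda)=N^4/4$ and $F$ has fewer than $4N^2$ terms, so Cauchy--Schwarz gives $\|F\|_2^2\ge N^6/64$. As $8\cdot64<23^2$, we obtain $\|(s-t)F\|_2^2<t^2\|F\|_2^2$. Because $F$ has real coefficients, this expands to $\|sF\|_2^2<2t\langle F,sF\rangle$. Lemma \ref{lem:zero} then gives a zero with $0<\zeta<t$.

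(b) Write the OPA as $p=A+\ell$ with $\ell=Bz+Cw$. We have $p\not\equiv0$, since $\langle1,f\rangle\ne0$. We may assume that $p$ is nonconstant and that $|B|\ge|C|$. As in Lemma \ref{lem:zero}, $\langle pf,\ell f\rangle=0$, whence $\|\ell f\|_2\le|A|\,\|f\|_2$. The polynomials $z^{n+1}f$ and $w^{n+1}f$ have no monomial in common, and $(Bz)^{n+1}-(-Cw)^{n+1}$ is $\ell$ times a polynomial bounded by $(n+1)|B|^n$ on $\T^2$. Therefore
\[
|B|^{n+1}\|f\|_2\le\bigl\|\bigl((Bz)^{n+1}-(-Cw)^{n+1}\bigr)f\bigr\|_2\le(n+1)|B|^n|A|\,\|f\|_2.
\]
Thus $|C|\le|B|\le(n+1)|A|$. The distance from the origin to $\mathcal Z(p)$ is $|A|/\sqrt{|B|^2+|C|^2}$, and the bound follows.
\end{proof}

\end{document}
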